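\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

\begin{document}
\title[Johnson graphs in Grassmann graphs]{A short proof of the classification of isometric embeddings of Johnson graphs in Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\Gamma_{k}(V)$ be the Grassmann graph of $k$-dimensional subspaces of a finite-dimensional vector space $V$ over a division ring. Pankov proved that every isometric copy of a Johnson graph in $\Gamma_{k}(V)$ consists of sums of subspaces in general position or, dually, of intersections of such subspaces. We give a short self-contained proof. It rests on one inclusion: after a complementation and a dualization, if necessary, the embedding $f$ satisfies $f(A)\cap f(B)\subset f(C)$ whenever $A\cap B\subset C$. All the subspaces appearing in the classification are then intersections of two elements of the image.
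\end{abstract}

\section{Introduction}

In the chamber graph of a building, apartments can be recognized from distances alone \cite[p.~90]{Brown}. For Grassmannians of buildings, Cooperstein, Kasikova and Shult \cite{CS,CKS} characterized apartments by means of the point-line structure. The metric problem for the Grassmannian of $k$-dimensional subspaces of an $n$-dimensional vector space $V$ was solved by Pankov \cite{P1}.

An apartment of this Grassmannian is an isometric copy of the Johnson graph $J(n,k)$ in the Grassmann graph $\Gamma_{k}(V)$. The main result of \cite{P1}, Theorem 4 there and Theorem \ref{main} below, describes the isometric copies of all Johnson graphs $J(l,m)$, $1<m<l-1$. In particular, isometry characterizes apartments exactly when $n=2k$. The classification is applied to embeddings of Grassmann graphs in \cite{P3}. It is also treated in \cite[Chapter 4]{Pbook}; we have not consulted that chapter, and our comparison is with \cite{P1}.

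The proof in \cite{P1} first reduces to an embedding $f$ which takes stars to stars and tops to tops. It then descends through auxiliary maps defined on $J(l,m-1),\dots,J(l,1)$. Each of them has to be shown isometric and compatible with the preceding one. Finally, $f$ is reassembled from the last map.

We replace this construction by the implication
$$A\cap B\subset C\;\Longrightarrow\;f(A)\cap f(B)\subset f(C),$$
which follows from one exchange of elements and one dimension count (Lemma \ref{key}). Its cases $|A\cap B|=0$ and $|A\cap B|=1$ give the required subspaces at once. No auxiliary embeddings occur, and the tops of the Johnson graph are never used.

The preliminary reduction by types of cliques goes back to Chow \cite{Chow} and is also the first step in \cite{P1}; we give a shorter verification. The closest relative of Lemma \ref{key} known to us is \cite[Lemma 1]{P2}: in a dual polar graph, every vertex of a geodesic contains the intersection of its two ends. That lemma is used in \cite{P2} to classify isometric embeddings of hypercubes, and our Step 3 parallels the end of that argument. In a Johnson graph, a vertex containing $A\cap B$ need not lie on a geodesic from $A$ to $B$, and the exchange in Lemma \ref{key} is what reaches such vertices. No result of these papers is used in the proof.

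\section{Grassmann graphs and Johnson graphs}

Let $V$ be a left vector space of finite dimension $n$ over a division ring, and let $1<k<n-1$. We write ${\mathcal G}_{j}(V)$ for the set of $j$-dimensional subspaces of $V$. The {\it Grassmann graph} $\Gamma_{k}(V)$ has vertex set ${\mathcal G}_{k}(V)$, two subspaces being adjacent when they meet in dimension $k-1$. Its distance is
$$d(S,U)=k-\dim(S\cap U)=\dim(S+U)-k.$$

The sets of $j$-dimensional subspaces containing $M$ and contained in $N$ are denoted by $[M\rangle_{j}$ and $\langle N]_{j}$, respectively. For $M\subset N$, the set $[M,N]_{k}=[M\rangle_{k}\cap\langle N]_{k}$ is called a {\it parabolic subspace}. An {\it apartment} of it consists of all $S\in[M,N]_{k}$ such that $S/M$ is spanned by a part of a fixed base of $N/M$. Taking $M=0$ and $N=V$ gives the apartments of ${\mathcal G}_{k}(V)$.

A {\it star} of $\Gamma_{k}(V)$ is a set $[H\rangle_{k}$ with $\dim H=k-1$, and a {\it top} is a set $\langle N]_{k}$ with $\dim N=k+1$. Both are cliques. The following is standard; we include the proof for completeness.

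\begin{fact}\label{cliques}
{\rm (a)} Let $H\subset N$ have dimensions $k-1$ and $k+1$. If $S\in[H\rangle_{k}$ is adjacent to $U\in\langle N]_{k}$, then $S\subset N$ or $H\subset U$.

{\rm (b)} Every clique of $\Gamma_{k}(V)$ lies in a star or in a top.
\end{fact}

\begin{proof}
(a) If $S\not\subset N$, then $S\cap U\subset S\cap N=H$. Comparing dimensions gives $S\cap U=H$.

(b) We may assume that the clique has two distinct members $X,Y$. Put $H=X\cap Y$ and $N=X+Y$. A member $U$ not containing $H$ meets $X$ and $Y$ in two different hyperplanes of $U$, so it lies in $N$. If there is such a member, then by (a) the members containing $H$ lie in $N$ too.
\end{proof}

The annihilator map $S\mapsto S^{0}$ from subspaces of $V$ to subspaces of $V^{*}$ exchanges sums with intersections and dimension with codimension. Hence it is an isomorphism of $\Gamma_{k}(V)$ onto $\Gamma_{n-k}(V^{*})$ which exchanges stars with tops and preserves apartments.

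The vertices of the {\it Johnson graph} $J(l,m)$ are the $m$-element subsets of $I=\{1,\dots,l\}$, and the distance is $d(A,B)=m-|A\cap B|$. Complementation identifies $J(l,m)$ with $J(l,l-m)$. We abbreviate $(A\setminus\{a\})\cup\{x\}$ to $A-a+x$. A {\it star} of $J(l,m)$ is the set of all vertices containing a given $(m-1)$-element set. Stars are cliques, and every edge lies in a star.

\section{Isometric embeddings of $J(l,m)$ in $\Gamma_{k}(V)$}

An {\it isometric embedding} is a distance preserving map of vertex sets. We recall two constructions from \cite{P1}, which extend an example in \cite{CS}. In both of them $2m\le l$.

\begin{exmp}\label{sums}
Let $\dim M=k-m$. Subspaces $T_{1},\dots,T_{l}\in[M\rangle_{k-m+1}$ are called {\it $2m$-independent} if any $2m$ of them have a sum of dimension $k+m$. In particular, they are distinct. Put
$$f(A)=\sum_{i\in A}T_{i}.$$
Then $\dim(f(A)+f(B))=k-m+|A\cup B|$ for all vertices $A,B$, so $f$ is an isometric embedding of $J(l,m)$ in $\Gamma_{k}(V)$.
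\end{exmp}

\begin{exmp}\label{meets}
Let $\dim N=k+m$. Subspaces $U_{1},\dots,U_{l}\in\langle N]_{k+m-1}$ are called {\it $2m$-independent} if any $2m$ of them have an intersection of dimension $k-m$. The map
$$f(A)=\bigcap_{i\in A}U_{i}$$
is again an isometric embedding. The annihilator map turns each of the two examples into the other.
\end{exmp}

\begin{theorem}[Pankov {\cite[Theorem 4]{P1}}]\label{main}
Let $1<k<n-1$, $1<m<l-1$ and $m'=\min\{m,l-m\}$. The image ${\mathcal J}$ of any isometric embedding of $J(l,m)$ in $\Gamma_{k}(V)$ has one of the following forms:
\begin{enumerate}
\item[$\bullet$] for some $M\in{\mathcal G}_{k-m'}(V)$ and some $2m'$-independent $T_{1},\dots,T_{l}\in[M\rangle_{k-m'+1}$, it consists of all sums of $m'$ of the $T_{i}$ {\rm (}Example \ref{sums}{\rm )};
\item[$\bullet$] for some $N\in{\mathcal G}_{k+m'}(V)$ and some $2m'$-independent $U_{1},\dots,U_{l}\in\langle N]_{k+m'-1}$, it consists of all intersections of $m'$ of the $U_{i}$ {\rm (}Example \ref{meets}{\rm )}.
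\end{enumerate}
If $l=2m$, then ${\mathcal J}$ is an apartment of a parabolic subspace $[M,N]_{k}$ with $\dim M=k-m$ and $\dim N=k+m$.
\end{theorem}

The further hypothesis $m'\le\min\{k,n-k\}$ made in \cite{P1} holds automatically, by comparison of diameters.

\begin{cor}[\cite{P1}]
Let $1<k<n-1$. All isometric copies of $J(n,k)$ in $\Gamma_{k}(V)$ are apartments of ${\mathcal G}_{k}(V)$ precisely when $n=2k$.
\end{cor}

\begin{proof}
For $n=2k$, apply the last assertion of Theorem \ref{main}. For $2k<n$, take $n-1$ independent vectors together with their sum. The lines spanned by these $n$ vectors are $2k$-independent. Example \ref{sums} with $M=0$ gives a copy of $J(n,k)$ whose members lie in a hyperplane, so it is not an apartment. The case $2k>n$ is dual.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $f$ be the embedding. Passing to complements if necessary, we assume that $2m\le l$, so that $m'=m$. The letters $A,B,C,D$ denote vertices of $J(l,m)$. The isometry condition reads
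\begin{equation}\label{iso}
\dim(f(A)\cap f(B))=k-m+|A\cap B|.
\end{equation}

{\bf 1}. We begin with the alternative which separates the two examples.

\begin{lemma}\label{type}
The map $f$ takes all stars into stars or all stars into tops.
\end{lemma}

\begin{proof}
Using Fact \ref{cliques}(b), choose for every star of $J(l,m)$ a star or a top containing its image. Suppose that both kinds are chosen. Since $J(l,m)$ is connected and every edge lies in a star, this happens for two stars with a common vertex $A$. Thus there are distinct $a,b\in A$, a star $[H\rangle_{k}$ and a top $\langle N]_{k}$ such that $H\subset f(A)\subset N$ and
$$S_{x}:=f(A-a+x)\supset H,\qquad U_{x}:=f(A-b+x)\subset N\qquad\mbox{for all }x\notin A.$$
Take distinct $x,y\notin A$. As $S_{x}$ and $U_{x}$ are adjacent, Fact \ref{cliques}(a) gives $S_{x}\subset N$ or $H\subset U_{x}$. Hence $d(S_{x},U_{y})\le1$ or $d(U_{x},S_{y})\le1$. But both distances equal $2$.
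\end{proof}

In Steps 2 and 3 we suppose that $f$ takes stars into stars.

\medskip

{\bf 2}. The next lemma is the core of the proof.

\begin{lemma}\label{key}
If $A\cap B\subset C$, then $f(A)\cap f(B)\subset f(C)$.
\end{lemma}

\begin{proof}
We use induction on $|B\setminus C|$, the case $B=C$ being trivial. Choose $b\in B\setminus C$ and $c\in C\setminus B$. Then $b\notin A$, so there is also some $a\in A\setminus B$. The vertices $B$, $B-b+a$ and $B-b+c$ lie in one star. Therefore their images contain a common $(k-1)$-dimensional subspace $H$. Since $H$ is a hyperplane of $f(B-b+a)$, formula \eqref{iso} gives
$$\dim(f(A)\cap H)\ \ge\ \dim(f(A)\cap f(B-b+a))-1\ =\ \dim(f(A)\cap f(B)).$$
As $H\subset f(B)$, it follows that
$$f(A)\cap f(B)\ =\ f(A)\cap H\ \subset\ f(A)\cap f(B-b+c).$$
The vertex $B-b+c$ is closer to $C$ than $B$ is, and its intersection with $A$ still lies in $C$. By induction, the last subspace is contained in $f(C)$.
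\end{proof}

{\bf 3}. Since $2m\le l$, we can choose vertices with $A_{0}\cap B_{0}=\emptyset$ and $A_{i}\cap B_{i}=\{i\}$ for each $i\in I$. Put
$$M=f(A_{0})\cap f(B_{0}),\qquad T_{i}=f(A_{i})\cap f(B_{i}).$$
By \eqref{iso}, $\dim M=k-m$ and $\dim T_{i}=k-m+1$. By Lemma \ref{key}, $M$ lies in every $f(C)$, hence in every $T_{i}$. Moreover,
\begin{equation}\label{member}
T_{i}\subset f(C)\;\Longleftrightarrow\;i\in C.
\end{equation}
Indeed, the implication from right to left is Lemma \ref{key}. If $i\notin C$, take a vertex $D$ containing $i$ and disjoint from $C$. Then $T_{i}\subset f(D)$, while $f(C)\cap f(D)$ has dimension $k-m$ and so cannot contain $T_{i}$.

Fix a vertex $A$ and an element $x\notin A$. For $i\in A$, \eqref{member} shows that $f(A-i+x)$ contains all $T_{j}$ with $j\in A\setminus\{i\}$, but not $T_{i}$. So the one-dimensional subspaces $T_{i}/M$, $i\in A$, are independent. They lie in the $m$-dimensional space $f(A)/M$, whence
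$$f(A)=\sum_{i\in A}T_{i}.$$
Any $2m$ indices split into two disjoint vertices $A,B$. The sum of the corresponding $T_{i}$ is $f(A)+f(B)$, which has dimension $k+m$. Thus the $T_{i}$ are $2m$-independent, and $f$ is the map of Example \ref{sums}.

\medskip

{\bf 4}. If $f$ takes stars into tops, then $A\mapsto f(A)^{0}$ is an isometric embedding in $\Gamma_{n-k}(V^{*})$ taking stars into stars. By Step 3 it is as in Example \ref{sums}, so $f$ is as in Example \ref{meets}.

Finally, let $l=2m$. In the first case put $N=\sum_{i} T_{i}$; then the $T_{i}/M$ are the coordinate axes of a base of the $2m$-dimensional space $N/M$. In the second case put $M=\bigcap_{i} U_{i}$; then the $U_{i}/M$ are the coordinate hyperplanes of such a base. Either way $\dim M=k-m$, $\dim N=k+m$, and ${\mathcal J}$ is the apartment of $[M,N]_{k}$ given by this base. \qed

\begin{rem}
The other topic of \cite{P1} is {\it rigid} embeddings, those for which all automorphisms of the image extend to $\Gamma_{k}(V)$. We do not reprove its Theorem 5 on them, which in the arXiv version needs an additional hypothesis. For $2k\le n$ it excludes rigid embeddings of $J(l,k)$ with $l>n+1$. However, let $V=R^{n}$, where $R={\mathbb Q}(t_{ij})$ is the field of rational functions in $ln$ variables. Apply Example \ref{sums} to the lines spanned by $(t_{i1},\dots,t_{in})$, $i\in I$. Each permutation of these lines is induced by an automorphism of $R$ acting on coordinates. All automorphisms of $J(l,k)$ come from permutations of $I$, since $l\ne2k$, so this embedding is rigid. Theorem \ref{main} is not affected.
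\end{rem}

\end{document}
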